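\documentclass[a4paper,11pt]{article}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Vk}{\mathcal{V}_k(g)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A short proof of the existence of maximizers for higher eigenvalues in dimensions three and above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Vinokurov: on a closed Riemannian manifold of dimension $m\geq3$, the normalized $k$-th eigenvalue of a measure is maximized by the energy density of a harmonic map into a finite-dimensional sphere, smooth off a closed set of dimension at most $m-7$. The map is produced by the minimax theorem, without differentiating an eigenvalue. An $L^1$ estimate shows that its image is finite-dimensional before any smoothness is known. Its regularity then follows from the classical theorem of Schoen and Uhlenbeck.
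\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Maximizing eigenvalues over measures}

Consider a closed connected Riemannian manifold $(M,g)$ of dimension $m\geq3$, with nonnegative Laplacian $\Delta$. By a \emph{measure} we mean a nonzero finite nonnegative Borel measure on $M$, and we identify a density $V$ with $V\,dv_g$. The variational eigenvalues of a measure $\mu$ are
\[
 \lambda_k(\mu)=\inf_{\substack{F\subset C^\infty(M)\\ \dim F=k+1}}\ \sup_{f\in F\setminus\{0\}}
 \frac{\int|df|^2\,dv_g}{\int f^2\,d\mu},
\]
see \cite{GNY04,Kok14}. We are interested in the quantity
\[
 \Vk=\sup\Big\{\lambda_k(\rho)\int\rho\,dv_g\ \Big|\ \rho\in C^\infty(M),\ \rho>0\Big\}.
\]
Its maximizers are tied to (weakly) harmonic maps into spheres, that is, to $H^1$ solutions of
\begin{equation}\label{eq:harmonic}
 \Delta u=|du|^2u,\qquad |u|=1.
\end{equation}
Karpukhin and Stern \cite{KS24} found a smooth maximizing map for $k=1$ and $3\leq m\leq5$. The general case is the main theorem of \cite{Vin25}, and the purpose of this paper is to simplify its proof.

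\begin{theorem}[Vinokurov]\label{thm:main}
For every closed connected $(M,g)$ of dimension $m\geq3$ and every $k\geq1$, there are a finite $n$ and a harmonic map $u\in H^1(M,\Sph^n)$ with
\[
 \lambda_k(|du|^2\,dv_g)=1
 \qquad\text{and}\qquad
 \int_M|du|^2\,dv_g=\Vk.
\]
This map is smooth on the complement of a closed set $\Sigma$ of Hausdorff dimension at most $m-7$. In particular, $\Sigma=\varnothing$ for $m\leq6$.
\end{theorem}

Examples in \cite{Vin25} show that $m-7$ cannot be lowered. We do not revisit them.

The proof in \cite{Vin25} has two halves. The first constructs a harmonic map into the unit sphere $\Sph^\infty$ of $\ell^2$. It uses Clarke subdifferentials to select a maximizing sequence, nuclear operators to pass to the limit, and a bubble tree to exclude atoms. The second half extends the regularity theory of harmonic maps to the target $\Sph^\infty$, including monotonicity, Hilbert-valued $L^p$ and BMO estimates, higher regularity, compactness and dimension reduction. Finite dimensionality comes last, by an adaptation of \cite{Dev12} to the regular set.

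More recently, Vinokurov \cite{Vin26b} shortened the first half by working directly with a maximizing measure. His tool is a formula for the Clarke subdifferential of an eigenvalue that may lie at the edge of the essential spectrum; the second half still rests on \cite{Vin25}. See also \cite{Vin26a} for $p$-harmonic maps, and \cite{AS26} for measures such that $H^1\to L^2(\mu)$ is compact.

We replace both halves. Besides standard linear analysis, we quote two results: the minimax theorem, and the Schoen--Uhlenbeck theorem on energy minimizers with values in a finite-dimensional sphere. Both are stated in Section~\ref{sec:classical}.

\subsection{Ideas of the proof}

The first observation is that \emph{every} closed subspace $H\subset H^1(M)$ of codimension at most $k$, with $1\notin H$, contains the coordinates of a map $u\colon M\to\ell^2$ such that
\[
 |u|\geq1\qquad\text{and}\qquad\int|du|^2\leq\Vk.
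\]
The definition of $\Vk$ provides the first inequality on average against any given density, and the minimax theorem makes it pointwise. Now let $\mu$ be a maximizing measure with $\lambda_k(\mu)=1$, and choose $H$ on which the quadratic form $Q$ of $\Delta-\mu$ is nonnegative. Then $0\leq Q[u]\leq\Vk-\mu(M)=0$, and this equality forces $u$ to be harmonic with $\mu=|du|^2$.

The second observation concerns the kernel of $Q$. If $\phi$ lies in the kernel, then $Q[|\phi|]=0$. Testing the finiteness of the index on $|\phi|+t$, with $t$ constant, bounds $\|\Delta\phi\|_{L^1}$ by a weighted $L^1$ norm of $\phi$. The weight involves $|du|^2$ only on the supports of finitely many negative directions of $Q$. We can place these supports where the energy of $u$ decays, and the bound then makes the unit ball of the kernel precompact. Thus the target is finite-dimensional, and the only regularity statement needed for maps to $\Sph^\infty$ is one elementary decay lemma.

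\subsection{Discussion of related arguments}

The plan of first finding a maximizing measure and then identifying it is that of \cite{Kok14,Vin26b}. The conclusion of Proposition~\ref{prop:map} is contained in \cite{Vin26b}; our contribution there is the proof. Convex separation within an eigenspace is the classical source of eigenmaps \cite{Nad96,FS13}, and convex duality has been used for the first eigenvalue of graphs and manifolds \cite{GHW08,Ost22,Nay25}. Here duality reaches the higher eigenvalues because $H$ is fixed beforehand. Compactness of $\ell^2$-valued maps modulo isometries of the target is an idea of \cite{Vin25,Vin26a}, for which we give a direct argument.

Local stability of measures of finite index appears in \cite{KNPP22,Vin25}, and the identity that turns stability into minimality is from \cite[Lemma~5.5]{Vin25}. Lemma~\ref{lem:growth} uses disjointly supported test functions, in the manner of \cite{GNY04,CM08}. Lemma~\ref{lem:decay} follows the familiar pattern of a Caccioppoli inequality and a harmonic comparison, cf.\ \cite{HKL88,CWY99}. The compactness of the Green operator in Section~\ref{sec:finite} is the usual argument for potentials of Kato class \cite{AS82}.

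\section{Preliminaries}

Integrals with no measure indicated are taken with respect to $dv_g$. We write $B_r(x)$ for an open geodesic ball and $Z_r$ for the open $r$-neighborhood of a set $Z$. The space $H^1(M,\ell^2)$ consists of the sequences $v=(v^i)$ with $\sum_i\|v^i\|_{H^1}^2<\infty$, and $E[v]=\int|dv|^2=\sum_i\int|dv^i|^2$. Constants $C$ may change from line to line.

\subsection{Measures of finite index}

For a measure $\mu$, put
\[
 Q_\mu(f,h)=\int\langle df,dh\rangle-\int fh\,d\mu,\qquad Q_\mu[f]=Q_\mu(f,f).
\]
We drop the subscript when $\mu$ is understood. The \emph{index} $\ind\mu$ is the supremum of the dimensions of subspaces of $C^\infty(M)$ on which $Q_\mu$ is negative definite. From the definitions, $\lambda_k(t\mu)=\lambda_k(\mu)/t$, and
\begin{equation}\label{eq:index}
 \lambda_k(\mu)\geq1\iff\ind\mu\leq k.
\end{equation}
Consequently,
\begin{equation}\label{eq:Vk}
 \Vk=\sup\Big\{\int V\ \Big|\ V\in C^\infty(M),\ V>0,\ \ind V\leq k\Big\}>0.
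\end{equation}

Call a closed set $Z$ \emph{thin} if $\Vol(Z_r)=o(r^2)$ as $r\to0$. Points are thin, since $m\geq3$, and so is the empty set.

\begin{lemma}\label{lem:index}
Let $\mu$ be a nonatomic measure with $j=\ind\mu<\infty$.
\begin{enumerate}
\item[(i)] If $Z$ is thin and $\mu(Z)=0$, there are $\chi_1,\dots,\chi_j\in C_0^\infty(M\setminus Z)$ such that $Q(\chi_a,\chi_b)=-\delta_{ab}$ and
\begin{equation}\label{eq:lower}
 Q[f]\geq-\sum_{a=1}^jQ(f,\chi_a)^2\qquad\forall f\in C^\infty(M).
\end{equation}
\item[(ii)] There is $r_0>0$ such that, for all $x\in M$,
\begin{equation}\label{eq:stable}
 \int f^2\,d\mu\leq\int|df|^2\qquad\forall f\in C_0^\infty(B_{r_0}(x)).
\end{equation}
\item[(iii)] One has $\int f^2\,d\mu\leq C\|f\|_{H^1}^2$ for all $f\in C^\infty(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take smooth functions $0\leq\zeta_r\leq1$ that vanish near $Z$, equal $1$ outside $Z_r$, and satisfy $|d\zeta_r|\leq C/r$. The assumptions on $Z$ give $\zeta_rf\to f$ in both $H^1$ and $L^2(\mu)$ for every smooth $f$. For small $r$, multiplication by $\zeta_r$ therefore carries a given $j$-dimensional negative subspace to a $j$-dimensional negative subspace of $C_0^\infty(M\setminus Z)$. Choose a basis of the latter with $Q(\chi_a,\chi_b)=-\delta_{ab}$. The function $f'=f+\sum_aQ(f,\chi_a)\chi_a$ is $Q$-orthogonal to all $\chi_a$, so $Q[f']\geq0$ by the maximality of $j$. This is \eqref{eq:lower}.

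(ii) Apply (i) with $Z=\{x\}$. If $f$ is supported close enough to $x$, the right-hand side of \eqref{eq:lower} vanishes. The Lebesgue number lemma gives a uniform radius.

(iii) This follows from (ii) by a partition of unity.
\end{proof}

By (iii), restriction of smooth maps extends to a bounded linear map $H^1(M,\ell^2)\to L^2(\mu,\ell^2)$, and likewise for scalar functions. This is how we understand the values of an $H^1$ map $\mu$-almost everywhere. For absolutely continuous $\mu$, they are the usual values.

The extension commutes with multiplication by smooth functions, and with composition with any Lipschitz map $F$ from $\ell^2$ to $\ell^2$ or $\R$. Indeed, on Lipschitz maps it is still the restriction, as one sees by smoothing. If smooth maps $v_n$ converge to $v$ in $H^1$, then $F(v_n)\to F(v)$ weakly in $H^1$ and strongly in $L^2(\mu)$, which proves the claim.

In particular, $Q$ is continuous on $H^1(M)$, inequality \eqref{eq:lower} holds on $H^1(M)$, and \eqref{eq:stable} holds on $H_0^1(B_{r_0}(x))$. For vector-valued maps we define $Q$ by summing over the coordinates. Finally, we set
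\[
 \ker Q=\{\phi\in H^1(M)\mid Q(\phi,f)=0\ \ \forall f\in H^1(M)\}.
\]

\subsection{Two classical theorems}\label{sec:classical}

\begin{theorem}[Minimax theorem, \cite{Sio58}]\label{thm:minimax}
Let $\mathcal C$ and $\mathcal P$ be nonempty convex subsets of normed spaces, with $\mathcal C$ compact. If $L\colon\mathcal C\times\mathcal P\to\R$ is continuous and affine in each variable, then
\[
 \max_{c\in\mathcal C}\inf_{\rho\in\mathcal P}L(c,\rho)=\inf_{\rho\in\mathcal P}\max_{c\in\mathcal C}L(c,\rho).
\]
\end{theorem}

\begin{theorem}[{Schoen--Uhlenbeck, \cite[Theorem~2.7]{SU84}}]\label{thm:SU}
Let $10\leq n<\infty$, and let $B$ be a smooth ball in an $m$-dimensional Riemannian manifold. Suppose that $u\in H^1(B,\Sph^n)$ minimizes the energy among $\Sph^n$-valued maps with the same boundary values. Then $u$ is smooth in $B$ outside a relatively closed set of Hausdorff dimension at most $m-7$, which is empty if $m\leq6$.
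\end{theorem}

Sharper results for small $n$ are known \cite{LW06,Li26}. We will be free to enlarge $n$, so we do not need them.

\section{Proof of the existence and regularity}

\subsection{Constructing a maximizing measure}

A single estimate gives both the finiteness of $\Vk$ and the absence of concentration.

\begin{lemma}\label{lem:growth}
There is $C=C(M,g,k)$ such that every smooth $V>0$ with $\ind V\leq k$ satisfies
\[
 \int_{B_r(x)}V\leq Cr^{m-2}\qquad\forall x\in M,\ r>0.
\]
\end{lemma}

\begin{proof}
Since $V$ is bounded, $a=\sup_{x,r}r^{2-m}\int_{B_r(x)}V$ is finite. Pick a ball $B$ of radius $r\leq2\diam M$ with $\int_BV\geq\frac a2r^{m-2}$, and set $s=r/(16k)$. Because $m\geq3$, any $k$ balls of radius $4s$ have total mass at most
\[
 ka(4s)^{m-2}\leq\tfrac a4r^{m-2}.
\]
Removing at most $k$ such balls from $B$ thus leaves a set of mass at least $\frac a4r^{m-2}$. By volume comparison, this set is covered by at most $N=N(M,g,k)$ balls of radius $s$ centered in it. We can therefore choose, one after another, points $x_0,\dots,x_k$ at mutual distances at least $4s$ such that
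\[
 \int_{B_s(x_i)}V\geq\frac{a}{4N}r^{m-2}.
\]
Take $f_i\in C_0^\infty(B_{2s}(x_i))$ equal to $1$ on $B_s(x_i)$, with $E[f_i]\leq Cs^{m-2}$. These $k+1$ functions have disjoint supports, so $Q_V[f_i]\geq0$ for some $i$. Hence $\frac a{4N}r^{m-2}\leq Cs^{m-2}$, and $a\leq4NC$.
\end{proof}

\begin{corollary}\label{cor:measure}
One has $\Vk<\infty$, and there is a nonatomic measure $\mu$ with $\ind\mu\leq k$ and $\mu(M)=\Vk$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:growth} with $r=2\diam M$ bounds the supremum \eqref{eq:Vk}. Let $\mu$ be a weak$^*$ limit of a maximizing sequence $V_n$. Then $\mu(M)=\Vk$ and $\mu(B_r(x))\leq Cr^{m-2}$, so $\mu$ has no atoms. On each finite-dimensional space of smooth functions, $Q_{V_n}\to Q_\mu$. Therefore $\ind\mu\leq k$.
\end{proof}

\subsection{Maps with coordinates in a given subspace}

\begin{lemma}\label{lem:duality}
Let $H\subset H^1(M)$ be a closed subspace of codimension at most $k$, with $1\notin H$. Then there is $u\in H^1(M,\ell^2)$, with all coordinates in $H$, such that $E[u]\leq\Vk$ and $|u|\geq1$ almost everywhere.
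\end{lemma}

\begin{proof}
Consider
\[
 \mathcal C=\big\{\,|v|^2\ \big|\ v\in H^1(M,\ell^2),\ v^i\in H\ \forall i,\ E[v]\leq\Vk\,\big\}\subset L^1(M).
\]
This set is convex: $t|v|^2+(1-t)|w|^2$ is the squared norm of the map $(\sqrt t\,v,\sqrt{1-t}\,w)$ into $\ell^2\oplus\ell^2\cong\ell^2$.

Let us check that $\mathcal C$ is compact. Since $1\notin H$, Rellich's theorem shows that $E^{1/2}$ is an equivalent norm on $H$ and that $H\hookrightarrow L^2$ is compact. So $H$ has an $E$-orthonormal basis $(e_j)_{j\geq1}$ that is orthogonal in $L^2$, with $\|e_j\|_{L^2}\to0$. The maps in the definition of $\mathcal C$ are exactly the sums
\[
 v=\sum_je_ja_j,\qquad a_j\in\ell^2,\qquad\sum_j|a_j|^2\leq\Vk.
\]
The function $|v|^2$ depends only on the inner products of the $a_j$. By the Gram--Schmidt process, we may thus assume that $a_j\in\R^j\subset\ell^2$ for each $j$. Given a sequence $v_n=\sum_je_ja_{n,j}$ of this form, pass to a diagonal subsequence along which $a_{n,j}\to a_j$ for every $j$. Then $\sum_j|a_j|^2\leq\Vk$, and $v=\sum_je_ja_j$ satisfies
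\[
 \|v_n-v\|_{L^2}^2=\sum_j|a_{n,j}-a_j|^2\|e_j\|_{L^2}^2\to0,
\]
because $\|e_j\|_{L^2}\to0$. Hence $|v_n|^2\to|v|^2\in\mathcal C$ in $L^1$.

Now let $\mathcal P\subset L^\infty(M)$ be the set of smooth positive functions with integral $1$. For $\rho\in\mathcal P$, the span of the first $k+1$ eigenfunctions of $\Delta f=\lambda\rho f$ contains a nonzero $f\in H$. It is nonconstant, and
\[
 E[f]\leq\lambda_k(\rho)\int f^2\rho\leq\Vk\int f^2\rho.
\]
Scaling $f$ so that $E[f]=\Vk$, we get $f^2\in\mathcal C$ and $\int f^2\rho\geq1$. Theorem~\ref{thm:minimax}, applied to $L(c,\rho)=\int c\rho$, gives a single $|u|^2\in\mathcal C$ with $\int|u|^2\rho\geq1$ for all $\rho\in\mathcal P$. This means that $|u|\geq1$ almost everywhere.
\end{proof}

\subsection{From the measure to a harmonic map}

\begin{proposition}\label{prop:map}
Every nonatomic measure $\mu$ with $\ind\mu\leq k$ satisfies $\mu(M)\leq\Vk$. If equality holds, then $\mu=|du|^2\,dv_g$ for a harmonic map $u\in H^1(M,\Sph^\infty)$.
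\end{proposition}

\begin{proof}
Take the functions $\chi_a$ of Lemma~\ref{lem:index}(i) with $Z=\varnothing$, and let
\[
 H=\{f\in H^1(M)\mid Q(f,\chi_a)=0\ \ \forall a\}.
\]
Then $H^1(M)=H\oplus\operatorname{span}\{\chi_a\}$, and $Q\geq0$ on $H$ by \eqref{eq:lower}. Since $Q[1]<0$, we have $1\notin H$, so Lemma~\ref{lem:duality} provides a map $u$. The function $(1-|u|)_+$ is zero in $H^1(M)$, and hence $|u|\geq1$ also holds $\mu$-almost everywhere. Therefore
\begin{equation}\label{eq:squeeze}
 0\leq\sum_iQ[u^i]=E[u]-\int|u|^2\,d\mu\leq\Vk-\mu(M),
\end{equation}
which is the first assertion.

Suppose that $\mu(M)=\Vk$. Then \eqref{eq:squeeze} shows that $|u|=1$ $\mu$-almost everywhere and that $Q[u^i]=0$ for every $i$. By the Cauchy--Schwarz inequality for $Q|_H$, each $u^i$ is $Q$-orthogonal to $H$. It is also $Q$-orthogonal to the $\chi_a$, so $u^i\in\ker Q$. In other words,
\begin{equation}\label{eq:weak}
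 \int\langle du,dw\rangle=\int\langle u,w\rangle\,d\mu\qquad\forall w\in H^1(M,\ell^2).
\end{equation}

Let $v$ be the composition of $u$ with the nearest point projection onto the closed unit ball of $\ell^2$. The projection is $1$-Lipschitz, so $E[v]\leq E[u]$. On the other hand, $v-u$ vanishes $\mu$-almost everywhere, so \eqref{eq:weak} with $w=v-u$ gives $E[v]=E[u]+E[v-u]$. Thus $v-u$ is constant, and the constant is zero because $\mu\neq0$. It follows that $|u|=1$ almost everywhere on $M$.

Finally, take $w=fu$ in \eqref{eq:weak}, with $f$ smooth. Since $\sum_iu^idu^i=0$, we obtain $\int f|du|^2=\int f\,d\mu$. So $\mu=|du|^2\,dv_g$, and \eqref{eq:weak} becomes \eqref{eq:harmonic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Corollary~\ref{cor:measure} and Proposition~\ref{prop:map} give a harmonic map $u\in H^1(M,\Sph^\infty)$ such that $\mu=|du|^2\,dv_g$ has mass $\Vk$ and index at most $k$. By \eqref{eq:index}, $\lambda_k(\mu)\geq1$. If this inequality were strict, we would have $\ind(t\mu)\leq k$ for some $t>1$, contrary to the mass bound of Proposition~\ref{prop:map}. Hence $\lambda_k(\mu)=1$.

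By Theorem~\ref{thm:finite} below, $u$ takes values in a finite-dimensional subspace of $\ell^2$. After enlarging that subspace, we may regard $u$ as a map to $\Sph^n$ with $10\leq n<\infty$.

Let $B=B_{r_0}(x)$, where $r_0$ is as in Lemma~\ref{lem:index}(ii) and is smaller than the injectivity radius. Suppose that $v\in H^1(B,\Sph^n)$ and $w=u-v\in H^1_0(B,\R^{n+1})$. Since $|u|=|v|=1$, we have $2\langle u,w\rangle=|w|^2$. Equation \eqref{eq:weak} and inequality \eqref{eq:stable} then yield
\[
 \int_B|dv|^2-\int_B|du|^2=\int|dw|^2-2\int\langle u,w\rangle\,d\mu=Q[w]\geq0.
\]
So $u$ minimizes the energy on every such ball. Finitely many of them cover $M$, and Theorem~\ref{thm:SU} gives the assertion about $\Sigma$. \qed

\section{Harmonic maps to \texorpdfstring{$\Sph^\infty$}{the Hilbert sphere} of finite index}

It remains to prove the following statement, which was obtained in \cite[Section~5]{Vin25} as a consequence of the full regularity theory.

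\begin{theorem}\label{thm:finite}
Let $u\in H^1(M,\Sph^\infty)$ be a nonconstant harmonic map such that $V=|du|^2$ has finite index. Then $\dim\ker Q_V<\infty$, and almost all values of $u$ lie in one finite-dimensional subspace of $\ell^2$.
\end{theorem}

We fix such a map and write $Q=Q_V$. By \eqref{eq:harmonic} and the continuity of $Q$, the coordinates of $u$ belong to $\ker Q$. Choose $r_0$ as in Lemma~\ref{lem:index}(ii), smaller than half the injectivity radius, and put
\[
 \Theta(x,r)=r^{2-m}\int_{B_r(x)}V,\qquad0<r\leq r_0.
\]

\subsection{Energy decay}

\begin{lemma}\label{lem:decay}
There are $\epsilon>0$ and $\theta\in(0,\frac14]$, depending only on $(M,g)$, such that
\[
 \Theta(x,r)<\epsilon\quad\Longrightarrow\quad\Theta(x,\theta r)\leq\theta\,\Theta(x,r).
\]
\end{lemma}

\begin{proof}
All balls in this proof are centered at $x$. Let $2s\leq r_0$ and $\eta\in C_0^\infty(B_{2s})$. For $a\in\Sph^\infty$, set $v=u-a$, so that $2\langle u,v\rangle=|v|^2$. Testing \eqref{eq:harmonic} with $\eta^2v$ and using \eqref{eq:stable}, we find
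\[
 \int|d(\eta v)|^2-\int|d\eta|^2|v|^2=\frac12\int V\eta^2|v|^2\leq\frac12\int|d(\eta v)|^2.
\]
With $\eta=1$ on $B_s$ and $|d\eta|\leq C/s$, this gives
\begin{equation}\label{eq:caccioppoli}
 \Theta(x,s)\leq Cs^{-m}\int_{B_{2s}}|u-a|^2.
\end{equation}
Up to a factor of $4$, the same holds for every $a\in\ell^2$, since a point $a'\in\Sph^\infty$ nearest to $a$ satisfies $|u-a'|\leq2|u-a|$.

Write $\Theta=\Theta(x,r)$, and let $h$ be the coordinatewise harmonic function on $B_r$ with the boundary values of $u$. Then $\int_{B_r}|dh|^2\leq\int_{B_r}|du|^2$, and $|h|\leq1$ by the maximum principle for the functions $\langle h,b\rangle$, $|b|=1$. Summing the scalar interior gradient estimate over the coordinates, we get
\begin{equation}\label{eq:gradient}
 \sup_{B_{r/2}}|dh|^2\leq Cr^{-m}\int_{B_r}|dh|^2\leq Cr^{-2}\Theta.
\end{equation}
The difference $w=u-h$ has zero boundary values and solves $\Delta w=Vu$. Since $|u|=1$, the standard bound on the Dirichlet Green function gives
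\[
 |w(y)|\leq C\int_{B_r}\dist(y,z)^{2-m}V(z)\,dv_g(z)\qquad\text{for a.e.\ }y\in B_r.
\]
Let $p=\frac m{m-1}\in(1,2)$. As $p(m-2)<m$, Minkowski's integral inequality and the bound $|w|\leq2$ imply
\begin{equation}\label{eq:superlinear}
 \int_{B_r}|w|^2\leq2\int_{B_r}|w|^p\leq Cr^{m-p(m-2)}\Big(\int_{B_r}V\Big)^p=Cr^m\Theta^p.
\end{equation}
Now use \eqref{eq:caccioppoli} with $s=\theta r$ and $a=h(x)$. By \eqref{eq:gradient} and \eqref{eq:superlinear},
\[
 \Theta(x,\theta r)\leq C\big(\theta^2+\theta^{-m}\Theta^{p-1}\big)\Theta\qquad\forall\theta\in(0,\tfrac14].
\]
Choose first $\theta$ with $C\theta^2\leq\theta/2$, and then $\epsilon$ with $C\theta^{-m}\epsilon^{p-1}\leq\theta/2$.
\end{proof}

\begin{corollary}\label{cor:thin}
There is a thin set $Z$ such that every compact $A\subset M\setminus Z$ satisfies
\begin{equation}\label{eq:morrey}
 \int_{A\cap B_s(y)}V\leq C_As^{m-1}\qquad\forall y\in M,\ s>0.
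\end{equation}
\end{corollary}

\begin{proof}
Define
\[
 Z=\{x\in M\mid\Theta(x,r)\geq\epsilon\ \ \forall r\in(0,r_0]\}.
\]
This set is closed, because each $\Theta(\cdot,r)$ is continuous. If $\Theta(x,r)<\epsilon$, iteration of Lemma~\ref{lem:decay} gives $\int_{B_s(x)}V\leq Cs^{m-1}/r$ for $s\leq r$. Finitely many of the open sets $\{\Theta(\cdot,r)<\epsilon\}$ cover $A$. Thus \eqref{eq:morrey} holds for small balls centered in $A$, and so for all balls after increasing $C_A$.

Given $r\leq r_0$, take a maximal family of points of $Z$ at mutual distances at least $2r$, and let $N$ be their number. The balls of radius $r$ around them are disjoint and lie in $Z_r$, while the balls of radius $3r$ cover $Z_r$. Hence
\[
 \Vol(Z_r)\leq CNr^m\leq C\epsilon^{-1}r^2\int_{Z_r}V.
\]
In particular, $\Vol(Z)=0$. The last integral therefore tends to zero as $r\to0$, and $Z$ is thin.
\end{proof}

\subsection{Finite dimensionality}\label{sec:finite}

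\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply Lemma~\ref{lem:index}(i) to the set $Z$ of Corollary~\ref{cor:thin}, which has measure zero. Let $A\subset M\setminus Z$ be the union of the supports of the resulting functions $\chi_a$, and consider the finite measure
\[
 \sigma=(1+V\mathbf 1_A)\,dv_g.
\]
Since $Q(f,\chi_a)=\int f(\Delta\chi_a-V\chi_a)$, inequality \eqref{eq:lower} implies
\begin{equation}\label{eq:L1lower}
 Q[f]\geq-C\|f\|_{L^1(\sigma)}^2\qquad\forall f\in H^1(M).
\end{equation}

Let $\phi\in\ker Q$ be nonzero, and put $t=\|\phi\|_{L^1(\sigma)}>0$. We have $Q[|\phi|]=Q[\phi]=0$. Taking $f=|\phi|+t$ in \eqref{eq:L1lower}, we obtain
\[
 -2t\int V|\phi|-t^2\int V=Q[|\phi|+t]\geq-C\big(1+\sigma(M)\big)^2t^2.
\]
Thus $\int V|\phi|\leq Ct$. Since $\Delta\phi=V\phi$, it follows that
\begin{equation}\label{eq:key}
 \|(\Delta+1)\phi\|_{L^1(dv_g)}\leq C\|\phi\|_{L^1(\sigma)}\qquad\forall\phi\in\ker Q.
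\end{equation}

We claim that $(\Delta+1)^{-1}\colon L^1(dv_g)\to L^1(\sigma)$ is compact. Its integral kernel $G$ is continuous off the diagonal, and $0\leq G(x,y)\leq C\dist(x,y)^{2-m}$. Cut it off to get a continuous kernel $0\leq G_\delta\leq G$ that agrees with $G$ where $\dist(x,y)\geq\delta$. The operator with kernel $G_\delta$ is compact by the Arzel\`a--Ascoli theorem. By \eqref{eq:morrey}, we have $\sigma(B_s(y))\leq Cs^{m-1}$. Summing over dyadic annuli, we see that the operator with kernel $G-G_\delta$ has norm at most
\[
 C\sup_y\int_{B_\delta(y)}\dist(x,y)^{2-m}\,d\sigma(x)\leq C\delta.
\]
Letting $\delta\to0$ proves the claim.

The claim and \eqref{eq:key} show that the unit ball of $\ker Q$, normed by $L^1(\sigma)$, is totally bounded. By Riesz's lemma, $\ker Q$ is finite-dimensional. If $\phi_1,\dots,\phi_N$ is an $L^2$-orthonormal basis of it, then $u=\sum_l\phi_lb_l$ almost everywhere, with $b_l=\int\phi_lu\in\ell^2$. Hence $u$ takes values in the span of $b_1,\dots,b_N$.
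\end{proof}

\begin{thebibliography}{KNPP22}

\bibitem[AS82]{AS82} M.~Aizenman and B.~Simon, \emph{Brownian motion and Harnack inequality for Schr\"odinger operators}, Comm. Pure Appl. Math. 35 (1982), 209--273.

\bibitem[AS26]{AS26} L.~Ambrosio and G.~Siclari, \emph{A regularity theorem for stationary measures}, arXiv:2606.28211.

\bibitem[CWY99]{CWY99} S.-Y.~A. Chang, L.~Wang, and P.~C. Yang, \emph{Regularity of harmonic maps}, Comm. Pure Appl. Math. 52 (1999), 1099--1111.

\bibitem[CM08]{CM08} B.~Colbois and D.~Maerten, \emph{Eigenvalues estimate for the Neumann problem of a bounded domain}, J. Geom. Anal. 18 (2008), 1022--1032.

\bibitem[Dev12]{Dev12} B.~Devyver, \emph{On the finiteness of the Morse index for Schr\"odinger operators}, Manuscripta Math. 139 (2012), 249--271.

\bibitem[FS13]{FS13} A.~Fraser and R.~Schoen, \emph{Minimal surfaces and eigenvalue problems}, arXiv:1304.0851.

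\bibitem[GHW08]{GHW08} F.~G\"oring, C.~Helmberg, and M.~Wappler, \emph{Embedded in the shadow of the separator}, SIAM J. Optim. 19 (2008), 472--501.

\bibitem[GNY04]{GNY04} A.~Grigor'yan, Y.~Netrusov, and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surv. Differ. Geom. 9 (2004), 147--217.

\bibitem[HKL88]{HKL88} R.~Hardt, D.~Kinderlehrer, and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 297--322.

\bibitem[KNPP22]{KNPP22} M.~Karpukhin, N.~Nadirashvili, A.~V. Penskoi, and I.~Polterovich, \emph{Conformally maximal metrics for Laplace eigenvalues on surfaces}, Surv. Differ. Geom. 24 (2022), 205--256.

\bibitem[KS24]{KS24} M.~Karpukhin and D.~Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, Invent. Math. 236 (2024), 713--778.

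\bibitem[Kok14]{Kok14} G.~Kokarev, \emph{Variational aspects of Laplace eigenvalues on Riemannian surfaces}, Adv. Math. 258 (2014), 191--239.

\bibitem[Li26]{Li26} X.~Li, \emph{Optimal regularity of stable harmonic maps to spheres}, arXiv:2608.20272.

\bibitem[LW06]{LW06} F.-H. Lin and C.-Y. Wang, \emph{Stable stationary harmonic maps to spheres}, Acta Math. Sin. (Engl. Ser.) 22 (2006), 319--330.

\bibitem[Nad96]{Nad96} N.~Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. 6 (1996), 877--897.

\bibitem[Nay25]{Nay25} S.~Nayatani, \emph{First-eigenvalue maximization and inflation of maps}, arXiv:2506.05681.

\bibitem[Ost22]{Ost22} B.~Osting, \emph{Extremal graph realizations and graph Laplacian eigenvalues}, arXiv:2206.10010.

\bibitem[SU84]{SU84} R.~Schoen and K.~Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. 78 (1984), 89--100.

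\bibitem[Sio58]{Sio58} M.~Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\bibitem[Vin25]{Vin25} D.~Vinokurov, \emph{Maximizing higher eigenvalues in dimensions three and above}, arXiv:2506.09328.

\bibitem[Vin26a]{Vin26a} D.~Vinokurov, \emph{Eigenvalue optimization in higher dimensions and $p$-harmonic maps}, arXiv:2601.17896.

\bibitem[Vin26b]{Vin26b} D.~Vinokurov, \emph{Eigenvalue optimization via a first-variation formula}, arXiv:2606.31869.

\end{thebibliography}

\end{document}
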